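\documentclass[reprint,aps,prl,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\begin{document}

\title{Certified landscape model of hopping transport at near-linear cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The hopping mobility of a disordered semiconductor depends on the exponentially small tails of its localized states. The localization landscape (LL) model of Thayil and Filoche estimates these tails for each realization, but it uses a fitted coefficient, leaves out the excited states, and has no control of its error. We present a landscape model free of these three limitations. Pinning the landscape at its maxima turns it into a geometrically convergent expansion of all low-energy states. The resulting network comes with a rigorous error bar on the current, for any potential and at any temperature and bias. For random alloys with an arbitrarily weak continuous on-site disorder, in one to three dimensions and in the localized regime, we prove that the exact golden-rule mobility of a sample of $N$ sites is obtained with relative error $\varepsilon$ in $N\,\mathrm{polylog}(N/\varepsilon)$ operations, with high probability. The proof rests on a lower bound for the acoustic-phonon coupling between exact localized states.
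\end{abstract}

\maketitle

Compositional disorder localizes the states near the band edge of a semiconductor. At low temperature, carriers move between these states by exchanging phonons, and the sample behaves as a network whose nodes are the states and whose links are the hopping rates~\cite{MA,SE,AHL}. The rates are usually given the Miller-Abrahams (MA) form, with a single decay length. They can differ markedly from the rates computed with the actual wave functions~\cite{VW10}.

Thayil and Filoche~\cite{TF} proposed to build the network of each realization from the localization landscape (LL)~\cite{FM,ADJMF}. They place one nodeless state in each basin of the effective potential and give it a tail determined by the Agmon distance. In two dimensions, their mobility agrees well with that of the exact fundamental states and is obtained about four times faster. The agreement relies on a coefficient adjusted to $1.3$, and no error estimate is available. The model also needs one distance map of the whole sample per basin, so that its cost, as formulated, grows at least quadratically with the volume.

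The Agmon approach has since been extended to the ac conductivity~\cite{HGF}, and iterated landscapes have improved the nodeless states~\cite{Skip}. Independently, several eigensolvers exploit localization through overlapping fragments or local iterations~\cite{VW11,AP,HL,DwC}, an idea that we borrow. These solvers deliver eigenpairs. To our knowledge, no earlier work bounds the error on the hopping current, or the cost of reaching a prescribed relative accuracy on the mobility. The second question is delicate because the current may be controlled by very weak links.

In this paper, we address both questions. We first extend the LL into a convergent expansion that includes the excited states. We then build a network whose current has a computable error bar for every realization (Theorem~1). Finally, we show that any relative accuracy on the mobility of a random alloy is reached at a cost nearly proportional to its volume (Theorem~2). All results are analytical, and the proofs are given in the Supplemental Material.

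We discretize the effective-mass Hamiltonian on a cube $\Lambda$ of $N=L^d$ sites, $d\le3$, taking the grid step as unit of length:
\begin{equation}
(H\psi)(x)=\sum_{y\sim x}t_{xy}\,[\psi(x)-\psi(y)]+V(x)\psi(x).
\end{equation}
Here $t_{xy}=t_{yx}>0$, $V\ge0$ includes any static field, and $\psi=0$ outside $\Lambda$. The \emph{exact network} consists of all the real normalized eigenstates $\psi_i$ whose energy $E_i$ is below a chosen cutoff $E_c$. For acoustic phonons, the golden rule gives
\begin{align}
w_{ij}&=\kappa(E_i-E_j)\,\big\langle|M_{ij}(\mathbf q)|^2\big\rangle,\label{eq:rate}\\
M_{ij}(\mathbf q)&=\sum_x\psi_i(x)\psi_j(x)\,e^{-i\mathbf q\cdot x},\nonumber\\
\kappa(\Delta)&=\frac{D^2}{2\pi\rho_m\hbar^4c_s^5}\,\frac{\Delta^3}{1-e^{-\Delta/k_BT}},\nonumber
\end{align}
with $D$ the deformation potential, $\rho_m$ the mass density, and $c_s$ the speed of sound. The brackets average the squared modulus over the three-dimensional sphere $|\mathbf q|=|E_i-E_j|/\hbar c_s$.

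Two reservoirs $a=l,r$ with Fermi functions $f^a$ are attached to opposite faces. State $i$ exchanges carriers with them at the rates $\gamma_i^a=\sum_x\gamma^a(x)\psi_i(x)^2$, where $0\le\gamma^a(x)\le\gamma$. The occupations obey $df_i/dt=F_i(f)$, with
\begin{align}
F_i(f)={}&\sum_{j\ne i}\big[w_{ji}f_j(1-f_i)-w_{ij}f_i(1-f_j)\big]\nonumber\\
&+\sum_a\gamma_i^a\,[f^a(E_i)-f_i],\label{eq:master}
\end{align}
and the steady particle current is $I=\sum_i\gamma_i^r[f_i-f^r(E_i)]$. Linearizing around the equilibrium occupations $f_i^0$ gives a resistor network with links $g_{ij}=w_{ij}f_i^0(1-f_j^0)$ and contacts $g_i^a=\gamma_i^af_i^0(1-f_i^0)$. Its two-terminal conductance $\mathcal G$ determines the mobility,
\begin{equation}
\mu=\frac{eL^2\,\mathcal G}{k_BT\sum_if_i^0}.\label{eq:mu}
\end{equation}

The model of Ref.~\cite{TF} approximates this network from the landscape $u$, the solution of $Hu=1$. It uses the Agmon metric of $V_u=1/u$ at the energy $\theta\min V_u$, with $\theta=1.3$. No constant $\theta$ can make the tails exact. Take, in the plane and with $\hbar^2/2m=1$, a disk of radius $r$ where $V=0$, surrounded by $V=k_0^2$. Far from the disk $V_u\to k_0^2$, so the decay rate of the ground state, of energy $E$, is reproduced only if $\theta=E\,u(0)$. Matching the inner and outer solutions gives, with $z=k_0r$,
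\begin{equation}
k_0^2\,u(0)=1+\frac{z^2}{4}+\frac{zK_0(z)}{2K_1(z)}.
\end{equation}
Since $1/u(0)\le E<k_0^2$, the required $\theta$ tends to $1$ for a shallow well. For a deep well it tends to $j_0^2/4\approx1.45$, where $j_0$ is the first zero of the Bessel function $J_0$. Any mismatch produces an error exponential in the distance. Moreover, nodeless states with overlapping tails have $M_{ij}(0)>0$, whereas orthogonality requires $M_{ij}(0)=0$.

We therefore replace the reconstruction of the states. Fix two energies $W>E_*>E_c$, with $W\ge\|H\|$. In a region $B\subset\Lambda$, we \emph{pin} the landscape on a set of nodes $X$ by solving
\begin{equation}
Hu_X=1\ \text{on }B\setminus X,\qquad u_X=0\ \text{elsewhere}.
\end{equation}
Starting from an empty set, we add to $X$ the site where $u_X$ is largest, and repeat until $\max u_X\le1/(2E_*)$. Each node $x\in X$ then generates a sequence of \emph{partial landscapes},
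\begin{equation}
Hu_x^{(0)}=0,\qquad Hu_x^{(m)}=u_x^{(m-1)}\quad\text{on }B\setminus X.
\end{equation}
All of them vanish on the nodes and outside $B$, except that $u_x^{(0)}(x)=1$. This is a static condensation~\cite{Guyan} in which the landscape selects the nodes and guarantees the convergence. The construction
\begin{itemize}
\item places nodes only in the wells $V_u<2E_*$, since $u_X\le u$ by the maximum principle;
\item involves only nonnegative solutions of positive definite linear problems;
\item approximates every normalized eigenstate of energy $E\le E_*$, fundamental or excited:
\begin{align}
\Big\|\psi-\sum_{x\in X}\psi(x)&\sum_{m=0}^{k-1}E^mu_x^{(m)}\Big\|\nonumber\\
&\le2^{-k}+\Big(1+\frac W{E_*}\Big)\vartheta,\label{eq:series}
\end{align}
where $\vartheta$ is the norm of $\psi$ outside $B$.
\end{itemize}
The partial landscapes sum over all tunneling paths between nodes, where the Agmon distance keeps only the shortest one. The changes of sign of $\psi$ are carried by its values at the nodes.

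The model has one control parameter, a tolerance $\eta\le\eta_0=(E_*-E_c)/2W$. We set
\begin{equation}
\delta=\eta^2W,\quad R=\lceil\ln^2\eta\rceil,\quad k=\lceil\log_2(16/\eta^2)\rceil.
\end{equation}
We also need the midpoint $\bar E=(E_c+E_*)/2$ and the filter $\chi(E)=[1-E/W]_+^K$, where $K$ is the smallest integer such that $\chi(E_*)\le\chi(\bar E)/4N$. The network is built in four steps.
\begin{enumerate}
\item Cover $\Lambda$ with patches $B$, which are cubes of half-side $2R$ centered on a grid of step $R$ and intersected with $\Lambda$. In each patch, form the space $U_B$ spanned by the $u_x^{(m)}$ with $m<k$.
\item For each eigenvalue $\tilde E$ of $H$ projected on $U_B$, find the unit vector $\tilde\psi\in U_B$ that minimizes $\|(H-\tilde E)\tilde\psi\|$ (a refined Ritz vector~\cite{Jia}). Here $H$ acts on the whole sample. The pair is a candidate if this residual is at most $\delta$.
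\item Scan all candidates by increasing energy. Keep the first, and then each one that lies at least $\eta W$ above the last one kept.
\item Test that no kept energy is within $\delta$ of $E_c$, and that
\begin{equation}
\mathrm{Tr}\,\chi(H)-\sum_{i\ \mathrm{kept}}\chi(\tilde E_i+\delta)<\chi(\bar E).\label{eq:test}
\end{equation}
\end{enumerate}
The trace requires only local matrix-vector products. The $n$ kept states below $E_c$, inserted into Eqs.~\eqref{eq:rate}--\eqref{eq:mu}, define the \emph{landscape network}, with current $\tilde I$ and conductance $\tilde{\mathcal G}$. Only states from overlapping patches are linked. Let $\kappa_0$ and $\kappa_1$ be the maxima of $\kappa$ and $|\kappa'|$ on $[-E_*,E_*]$, and define the rate
\begin{equation}
\nu=(\kappa_0+\gamma)\Big(12+\frac{4LW}{\hbar c_s}+\frac W{k_BT}\Big)+2\kappa_1W.
\end{equation}

\emph{Theorem 1.} For any potential $V\ge0$, any $T>0$ and any bias, if the test of step 4 is passed, then the exact network has exactly $n$ states and
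\begin{equation}
|I-\tilde I|\le3n^2\nu\eta,\qquad|\mathcal G-\tilde{\mathcal G}|\le3n^2\nu\eta.\label{eq:bar}
\end{equation}
The carrier number $\sum_if_i^0$ is correct within a factor $e^{\pm\delta/k_BT}$. If the spectrum of $H$ is simple and does not contain $E_c$, the test is passed for all sufficiently small $\eta$.

Every quantity in this error bar is known at the end of the computation. The bar does not involve the relaxation time of the network, which can be exponentially long. If the landscape network is solved only approximately, the bar increases by the sum of the absolute residuals of its equations.

To estimate the cost, we take constant $t_{xy}=t$ and a random potential $V=V_{\rm al}+\xi$. The alloy potential $V_{\rm al}\ge0$ is bounded and stationary. Its values on sets farther apart than some $r_0$ are independent, and it vanishes on any given cube with positive probability. A binary alloy smoothed over a finite range has these properties, as does $V_{\rm al}=0$, which gives the Anderson model. The on-site terms $\xi(x)$ are uniform on $[0,v]$ and independent of each other and of $V_{\rm al}$, with $v>0$ as small as one wishes. We express localization below $E_*$ by the usual fractional-moment bound on the resolvent $G_A=(H_A-E)^{-1}$ of $H$ restricted to a finite set $A$:
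\begin{equation}
\mathbb E\,|G_A(x,y;E)|^{1/3}\le Ce^{-b|x-y|},\quad0\le E\le E_*,\label{eq:fm}
\end{equation}
with $C,b>0$ independent of $A$. This bound holds at all energies when $v$ is large~\cite{AM}. We check in the Supplemental Material that it holds for every $v>0$ if $E_*$ is small enough.

\emph{Theorem 2.} Let $d=1$, $2$ or $3$ and assume Eq.~\eqref{eq:fm}. Fix $T>0$, the Fermi level, $0<E_c<E_*$, and contact couplings bounded below on their respective faces. For any $\beta>0$ and $N$ large, the following holds with probability at least $1-N^{-\beta}$. For every $\varepsilon\in(0,1)$, running the model with $\eta=\eta_0,\eta_0^2,\eta_0^4,\dots$ returns the exact mobility $\mu$ of the realization, with a certified relative error at most $\varepsilon$, after
\begin{equation}
O\big(N\,[\ln(N/\varepsilon)]^{c}\big)\label{eq:cost}
\end{equation}
operations. The exponent $c$ depends only on $d$. The count is an expectation over the random choices of a sparse linear solver.

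The procedure needs no knowledge of the localization length or of the level spacing. The main step of the proof is the estimate
\begin{equation}
\mathcal G\ge\exp(-C\ln^2N),\label{eq:lower}
\end{equation}
which converts Eq.~\eqref{eq:bar} into a relative error. Agmon-type inequalities cannot provide it, since they bound the tails from above. One has to exclude cancellations, both between tunneling paths and in the oscillating sum $M_{ij}$.

The scope of these results should be made precise. The reference is the discretized golden-rule model with cutoff $E_c$. Theorem~1 covers purely binary alloys, but the cost estimate uses the continuous term $\xi$. At finite bias we certify the solution of Eq.~\eqref{eq:master}, without bounding the number of Newton steps needed to find it. Lastly, the landscape supplies the local basis, while the near-linear scaling comes from localization. We have not optimized $c$ and make no claim about running times on small samples.

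In summary, pinning the localization landscape gives a realization-dependent model of hopping transport that has no fitted coefficient, contains the excited states, and converges to the exact golden-rule current with a computable error bar. For localized random alloys, any relative accuracy on the mobility is reached at a cost proportional to the volume up to logarithms. Since the error bar holds sample by sample, it applies equally to the rare realizations whose conductance is far from typical.

\begin{thebibliography}{99}
\bibitem{MA} A. Miller and E. Abrahams, Phys. Rev. \textbf{120}, 745 (1960).
\bibitem{SE} B. I. Shklovskii and A. L. Efros, \emph{Electronic Properties of Doped Semiconductors} (Springer, 1984).
\bibitem{AHL} V. Ambegaokar, B. I. Halperin, and J. S. Langer, Phys. Rev. B \textbf{4}, 2612 (1971).
\bibitem{VW10} N. Vukmirovi\'c and L.-W. Wang, Appl. Phys. Lett. \textbf{97}, 043305 (2010).
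\bibitem{TF} A. Thayil and M. Filoche, Realization-dependent model of hopping transport in disordered media, arXiv:2306.09176.
\bibitem{FM} M. Filoche and S. Mayboroda, Proc. Natl. Acad. Sci. USA \textbf{109}, 14761 (2012).
\bibitem{ADJMF} D. N. Arnold, G. David, D. Jerison, S. Mayboroda, and M. Filoche, Phys. Rev. Lett. \textbf{116}, 056602 (2016).
\bibitem{HGF} G. Hayoun, I. A. Gruzberg, and M. Filoche, arXiv:2512.23240.
\bibitem{Skip} S. E. Skipetrov, arXiv:2408.05078.
\bibitem{VW11} N. Vukmirovi\'c and L.-W. Wang, arXiv:1011.4764.
\bibitem{AP} R. Altmann and D. Peterseim, arXiv:1903.09464.
\bibitem{HL} L. Hern\'andez-Mul\`a and A. M. L\"auchli, arXiv:2211.13089.
\bibitem{DwC} \emph{Divide-without-conquer: an eigensolver exploiting localization}, arXiv:2612.40010.
\bibitem{Guyan} R. J. Guyan, AIAA J. \textbf{3}, 380 (1965).
\bibitem{Jia} Z. Jia, Linear Algebra Appl. \textbf{259}, 1 (1997).
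\bibitem{AM} M. Aizenman and S. Molchanov, Commun. Math. Phys. \textbf{157}, 245 (1993).
\bibitem{DK} C. Davis and W. M. Kahan, SIAM J. Numer. Anal. \textbf{7}, 1 (1970).
\bibitem{CT} M. G. Crandall and L. Tartar, Proc. Am. Math. Soc. \textbf{78}, 385 (1980).
\bibitem{Weg} F. Wegner, Z. Phys. B \textbf{44}, 9 (1981).
\bibitem{Min} N. Minami, Commun. Math. Phys. \textbf{177}, 709 (1996).
\bibitem{CGK} J.-M. Combes, F. Germinet, and A. Klein, J. Stat. Phys. \textbf{135}, 201 (2009).
\bibitem{SW} B. Simon and T. Wolff, Commun. Pure Appl. Math. \textbf{39}, 75 (1986).
\bibitem{Kirsch} W. Kirsch, An invitation to random Schr\"odinger operators, arXiv:0709.3707.
\bibitem{ASFH} M. Aizenman, J. H. Schenker, R. M. Friedrich, and D. Hundertmark, Commun. Math. Phys. \textbf{224}, 219 (2001).
\bibitem{Klopp} F. Klopp, Commun. Math. Phys. \textbf{303}, 233 (2011).
\bibitem{ST} D. A. Spielman and S.-H. Teng, SIAM J. Matrix Anal. Appl. \textbf{35}, 835 (2014).
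\end{thebibliography}

\clearpage
\onecolumngrid

\section{Supplemental Material: Landscape Expansion}

\emph{Proof of Eq.~\eqref{eq:series}.} Let $\hat H$ be the restriction of $H$ to $B\setminus X$. It is positive definite with nonpositive off-diagonal entries, so $\hat H^{-1}$ has nonnegative entries. This matrix is symmetric and its row sums are the values of $u_X$. The Schur test therefore gives
\[
\|\hat H^{-1}\|\le\max u_X\le1/(2E_*).
\]
On $B\setminus X$, put $\zeta_x=-H(\cdot,x)\ge0$, so that $u_x^{(m)}=\hat H^{-m-1}\zeta_x\ge0$. On this set the eigenvalue equation reads
\[
\hat H\psi=E\psi+\sum_{x\in X}\psi(x)\zeta_x+\zeta_{\rm out},\qquad\|\zeta_{\rm out}\|\le W\vartheta,
\]
where $\zeta_{\rm out}$ comes from the values of $\psi$ outside $B$. Iterating $k$ times,
\[
\psi=\sum_{x\in X}\psi(x)\sum_{m<k}E^mu_x^{(m)}+\sum_{m<k}E^m\hat H^{-m-1}\zeta_{\rm out}+E^k\hat H^{-k}\psi .
\]
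The last two terms have norms at most $W\vartheta/E_*$ and $2^{-k}$. The expansion is exact on $X$ and misses a norm $\vartheta$ outside $B$. This proves Eq.~\eqref{eq:series}.

\emph{When the test is passed.} We show that the following conditions suffice:
\begin{itemize}
\item[(a)] the eigenvalues of $H$ are at least $2\eta W$ apart, and farther than $2\delta$ from $E_c$;
\item[(b)] each eigenstate with $E\le E_*$ has a patch for which $(1+W/E_*)\vartheta\le\eta^2/16$;
\item[(c)] $8NK\eta^2\le\chi(\bar E)$.
\end{itemize}
By (b) and Eq.~\eqref{eq:series}, such a state is within $\eta^2/8$ of $U_B$. Hence $U_B$ contains a unit vector $\phi$ with $\|(H-E)\phi\|\le\delta/4$. Projection on $U_B$ can only reduce this residual, so the projected matrix has an eigenvalue $\tilde E$ within $\delta/4$ of $E$. Then $\|(H-\tilde E)\phi\|\le\delta/2$, and step 2 produces a candidate within $\delta$ of $E$. This remains true if the small eigenvalue and minimization problems are each solved with an error $\delta/4$.

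Every candidate lies within $\delta$ of an eigenvalue. Since $\eta<1/2$, candidates attached to the same eigenvalue differ by at most $2\delta<\eta W$. By (a), those attached to different eigenvalues differ by at least $2\eta W-2\delta>\eta W$. Step 3 thus keeps exactly one candidate for each represented eigenvalue, and all eigenvalues up to $E_*$ are represented. No kept energy is within $\delta$ of $E_c$. As $\chi$ is nonincreasing and $(K/W)$-Lipschitz on $[0,\infty)$, the left side of Eq.~\eqref{eq:test} is at most
\[
N\chi(E_*)+2NK\delta/W\le\chi(\bar E)/2 .
\]
The test is therefore passed. For a fixed realization with simple spectrum avoiding $E_c$, conditions (a)--(c) hold as $\eta\to0$, because $\vartheta=0$ once $R\ge L$. This proves the last statement of Theorem~1.

\section{Supplemental Material: Error Bar on the Current}

\emph{States.} We now assume only that the test is passed. The intervals $[\tilde E_i-\delta,\tilde E_i+\delta]$ of the kept states are disjoint, and each contains an eigenvalue. We choose one in each and call it $E_i$. Since $\chi(E_i)\ge\chi(\tilde E_i+\delta)$, Eq.~\eqref{eq:test} shows that the sum of $\chi$ over all other eigenvalues, counted with multiplicity, is less than $\chi(\bar E)$. All of them therefore exceed $\bar E$. No interval contains $E_c$, so the exact network consists of the $n$ states matched to the energies $\tilde E_i<E_c$.

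For such a state, every eigenvalue other than $E_i$ is at least $\eta W-\delta\ge\eta W/2$ away from $\tilde E_i$. Expanding the residual in the eigenbasis~\cite{DK}, the component of $\tilde\psi_i$ orthogonal to $\psi_i$ has norm at most $2\delta/\eta W=2\eta$. With the proper choice of sign,
\begin{equation}
|E_i-\tilde E_i|\le\delta,\qquad\|\psi_i-\tilde\psi_i\|\le3\eta.\label{eq:states}
\end{equation}
The statement on the carrier number follows from $|d\ln f^0/dE|\le1/k_BT$.

\emph{Rates.} Put the origin at the center of the sample, so that $|x|\le L$. The exact and approximate phonon wave numbers differ by at most $2\delta/\hbar c_s$. In each direction, $M_{ij}$ thus changes by at most $6\eta+2L\delta/\hbar c_s$. Since $|M_{ij}|\le1$,
\[
|w_{ij}-\tilde w_{ij}|\le\kappa_0\Big(12\eta+\frac{4L\delta}{\hbar c_s}\Big)+2\kappa_1\delta,\qquad|\gamma_i^a-\tilde\gamma_i^a|\le6\gamma\eta .
\]
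The Fermi factors change by at most $\delta/4k_BT$, and $\delta\le\eta W$. Hence, for occupations in $[0,1]$, the net flow on each link and through each contact changes by at most $\nu\eta$. The same bound holds for $g_{ij}$ and $g_i^a$.

\emph{Stability.} A steady state $f\in[0,1]^n$ exists by Brouwer's theorem, since $f\mapsto f+hF(f)$ preserves the cube for small $h>0$. We claim that any trial vector $\tilde f\in[0,1]^n$ satisfies
\begin{equation}
|I(f)-I(\tilde f)|\le\sum_i|F_i(\tilde f)|,\label{eq:stab}
\end{equation}
where both currents are evaluated with the same rates. The argument is the $\ell^1$ contraction of order-preserving conservative systems~\cite{CT}. Let $S=\{i:f_i>\tilde f_i\}$, and sum $F_i(\tilde f)=F_i(\tilde f)-F_i(f)$ over $S$. The links inside $S$ cancel. The net flow $w_{ij}f_i(1-f_j)-w_{ji}f_j(1-f_i)$ is nondecreasing in $f_i$ and nonincreasing in $f_j$, so each link leaving $S$ contributes a nonnegative amount. Therefore
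\[
\sum_{i\in S}F_i(\tilde f)\ge\sum_{i\in S}(\gamma_i^l+\gamma_i^r)(f_i-\tilde f_i)\ge\sum_i\gamma_i^r(f_i-\tilde f_i)=I(f)-I(\tilde f).
\]
The set $\{i:f_i<\tilde f_i\}$ gives the opposite bound. In particular, all steady states carry the same current.

We take for $\tilde f$ a steady state of the landscape network. Each of the $n$ exact equations has $n-1$ links and two contacts, so its residual is at most $(n+1)\nu\eta$. Evaluating the current with the exact contacts costs another $n\nu\eta$. Thus $|I-\tilde I|\le n(n+2)\nu\eta\le3n^2\nu\eta$.

With symmetric rates $g_{ij}$, contacts $g_i^a$, $f^l=1$ and $f^r=0$, the Pauli factors cancel and Eq.~\eqref{eq:master} becomes Kirchhoff's equation, whose current is $\mathcal G$. The same argument bounds $|\mathcal G-\tilde{\mathcal G}|$, which completes the proof of Theorem~1. Applied to the landscape network itself, Eq.~\eqref{eq:stab} bounds the effect of an unconverged solution. In the linear case it holds for every real trial vector.

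\section{Supplemental Material: Localization Estimates}

From here on, $V=V_{\rm al}+\xi$ and $t=1$. Constants may depend on the fixed parameters, but not on $N$ or $\varepsilon$. We say that an event holds \emph{with high probability} (w.h.p.) if its failure probability can be made smaller than any prescribed inverse power of $N$ by enlarging the constants in its statement. This property survives a union over polynomially many events. We use four known facts, of which the first three hold conditionally on $V_{\rm al}$.
\begin{itemize}
\item[(i)] For $A\subset\Lambda$, an interval of length $h$ contains an eigenvalue of $H_A$ with probability at most $CNh$, and at least two with probability at most $C(Nh)^2$~\cite{Weg,Min,CGK}.
\item[(ii)] If $\Phi(E)\ge0$ does not depend on $\xi(x)$, then $\mathbb E\sum_i\psi_i(x)^2\Phi(E_i)\le v^{-1}\int\mathbb E\,\Phi(E)\,dE$~\cite{SW}.
\item[(iii)] For $0<s<1$, the average of $|G_A(x,y;E)|^s$ over $\xi(x)$ and $\xi(y)$ is bounded, uniformly in all other variables~\cite{AM}.
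\item[(iv)] For some $c_0>0$ and all large $j$, the lowest Neumann eigenvalue of $-\Delta+\xi$ on a cube of side $j$ is below $c_0/j^2$ with probability at most $e^{-c_0j^d}$~\cite{Kirsch}.
\end{itemize}

\emph{Validity of Eq.~\eqref{eq:fm} near the band edge.} We adapt the finite-volume argument of Ref.~\cite{ASFH}. Let $B$ and $B^+$ be the cubes of $\mathbb Z^d$ centered at $x$ with half-sides $\ell$ and $\ell+r_0+2$, and put $E_*=\ell^{-1/2}$. Cover $B$ with Neumann cubes of side proportional to $\ell^{1/4}$. Since $V\ge\xi$, fact (iv) gives $H_B\ge2E_*$, except with probability $C\ell^d\exp(-\ell^{d/4}/C)$. When $H_B\ge2E_*$ and $E\le E_*$, the series $G=\sum_m(W-H)^m/(W-E)^{m+1}$ gives
\[
|G_{A\cap B}(x,z;E)|\le E_*^{-1}(1-E_*/W)^{\ell}
\]
for $z$ on the boundary of $B$. On the exceptional event we use the Cauchy-Schwarz inequality and (iii) with $s=2/3$. Hence $\mathbb E|G_{A\cap B}(x,z;E)|^{1/3}\le\alpha_\ell$, where $\alpha_\ell$ decays faster than any power of $\ell$.

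For $y\notin B^+$, two resolvent identities give
\[
G_A(x,y)=\sum G_{A\cap B}(x,z)\,G_A(z',w)\,G_{A\setminus B^+}(w',y),
\]
where $(z,z')$ and $(w,w')$ run over the bonds of $A$ leaving $B$ and $B^+$. Only the middle factor depends on $\xi(z')$ and $\xi(w)$, and we average it with (iii). The two outer factors are independent. Let $\Gamma(r)$ be the supremum of $\mathbb E|G_A(x,y;E)|^{1/3}$ over $A$, $E\in[0,E_*]$ and $|x-y|_\infty\ge r$. It is bounded, and for $r\ge\ell+r_0+3$,
\[
\Gamma(r)\le C\ell^{2d}\alpha_\ell\,\Gamma(r-\ell-r_0-3).
\]
For large $\ell$ the prefactor is less than one, and Eq.~\eqref{eq:fm} follows.

\emph{Consequences.} We now assume Eq.~\eqref{eq:fm} for the chosen $E_*$. Let the center $x_i$ of a state be a site where $|\psi_i|$ is largest, so that $\psi_i(x_i)^2\ge1/N$. When $\psi_i(x)\neq0$, the eigenvalue equation gives, almost surely,
\[
\frac{\psi_i(y)}{\psi_i(x)}=\sum_{z\sim x}G_{\Lambda\setminus\{x\}}(y,z;E_i).
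\]
As a function of the energy, the right side does not involve $\xi(x)$. We apply (ii) to its modulus to the power $1/3$ on $[0,E_*]$, then Markov's inequality and a union bound over $x$ and $y$. We obtain, w.h.p.,
\begin{equation}
|\psi_i(y)|\le N^Ce^{-b|y-x_i|}\qquad\text{for all }y\text{ and all }E_i\le E_*.\label{eq:decay}
\end{equation}
Covering $[0,W]$ with short overlapping intervals and using (i), we also obtain, w.h.p.,
\begin{equation}
\min_{i\ne j}|E_i-E_j|\ge N^{-C},\qquad\min_i|E_i-E_c|\ge N^{-C}.\label{eq:gap}
\end{equation}

\section{Supplemental Material: Lower Bound on the Conductance}

We prove that Eq.~\eqref{eq:lower} holds w.h.p. We exhibit a chain of exact states joining the contacts, and then bound each of its links from below. Set $\omega=\min(E_c,1)/4$ and $J_j=[j\omega-\omega/4,\,j\omega+\omega/4]$ for $j=1,2$. Both windows lie below $E_c$.

\emph{A chain of states.} The energies $\omega$ and $2\omega$ belong to the spectrum of the free Laplacian. There are thus unit vectors $\phi_1,\phi_2$, supported in a cube of fixed size, with $\|(-\Delta-j\omega)\phi_j\|\le\omega/16$. Call a translate of this cube \emph{flat} if $V\le\omega/16$ on it, an event of fixed positive probability. On a flat cube $\|(H-j\omega)\phi_j\|\le\omega/8$, so at least $3/4$ of the spectral weight of $\phi_j$ lies in $J_j$. Some eigenstate with energy in $J_j$ therefore has weight at least $3/(4N)$ on the cube. By Eq.~\eqref{eq:decay}, its center is within $O(\ln N)$ of the cube.

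Along a line joining the contacts, take segments of length $C_1\ln N$ separated by gaps of the same length. Cubes farther apart than $r_0$ are independent, so for $C_1$ large every segment meets a flat cube w.h.p. We choose one state per segment, alternately in $J_1$ and $J_2$. If $C_1$ is large, Eq.~\eqref{eq:decay} shows that consecutive states $i,j$, with centers $x,y$, satisfy
\begin{equation}
\tfrac12C_1\ln N\le|x-y|\le O(\ln N),\qquad\Big|\frac{\psi_i(y)}{\psi_i(x)}\Big|\le\frac12,\qquad\Big|\frac{\psi_j(x)}{\psi_j(y)}\Big|\le\frac12.\label{eq:pair}
\end{equation}

\emph{Contacts.} The eigenvalue equation at $z-\mathbf e_1$ expresses $\psi(z)$ in terms of values at sites closer to the left face. At one of these sites, $|\psi|\ge|\psi(z)|/(W+2d)$. Starting from the center of the first state, we reach the face in $O(\ln N)$ steps. Hence $\gamma_i^l\ge N^{-C}$ for this state, and likewise $\gamma_i^r\ge N^{-C}$ for the last one.

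\emph{Eliminating the two centers.} Fix two sites $x,y$ at a distance allowed by Eq.~\eqref{eq:pair}, and two energies $E\in J_1$, $E'\in J_2$. For large $N$ we can choose a vector $\mathbf q$, depending measurably on the energies, with
\[
|\mathbf q|=(E'-E)/\hbar c_s,\qquad\mathbf q\cdot(x-y)=\pi .
\]
Let $\Lambda'=\Lambda\setminus\{x,y\}$. Let $h_x$ solve $(H-E)h_x=0$ on $\Lambda'$ with $h_x(x)=1$ and $h_x(y)=0$, and define $h_y$ symmetrically. Define $a_x,a_y,\tau$ by
\[
(H-E)h_x=(V(x)-a_x)\mathbf 1_x-\tau\mathbf 1_y,\qquad(H-E)h_y=(V(y)-a_y)\mathbf 1_y-\tau\mathbf 1_x .
\]
Primes denote the same objects at the energy $E'$. For $\alpha,\alpha'\in\{x,y\}$, set
\[
m_{\alpha\alpha'}=\sum_zh_\alpha(z)h'_{\alpha'}(z)e^{-i\mathbf q\cdot z},\qquad\Delta_\alpha=a'_\alpha-a_\alpha,\qquad\Theta=\Delta_x\Delta_y-\tau^2-\tau'^2 .
\]
Finally, let
\begin{align*}
U&=\Delta_x\Delta_y\,m_{xy}+\Delta_x\tau\,m_{yy}-\Delta_y\tau'm_{xx},\\
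U'&=\Delta_x\Delta_y\,m_{yx}-\Delta_x\tau'm_{yy}+\Delta_y\tau\,m_{xx},\\
P&=\tau\tau'(U^2+U'^2)-\Theta\,UU'.
\end{align*}
None of these quantities depends on $V(x)$ or $V(y)$.

Suppose that $E$ and $E'$ are the energies of states $i$ and $j$ centered at $x$ and $y$. Then $\psi_i=\psi_i(x)(h_x+sh_y)$ and $\psi_j=\psi_j(y)(s'h_x'+h_y')$, with $|s|,|s'|\le1$. The eigenvalue equations at $x$ and $y$ are
\[
V(x)-a_x=\tau s,\quad s\,(V(y)-a_y)=\tau,\quad s'(V(x)-a_x')=\tau',\quad V(y)-a_y'=\tau's'.
\]
With $p=ss'$, eliminating $V(x)$ and $V(y)$ gives $\Delta_xs'=\tau p-\tau'$ and $\Delta_ys=\tau-\tau'p$. Their product gives $\tau\tau'p^2+\Theta p+\tau\tau'=0$. Substituting in the matrix element,
\[
\Delta_x\Delta_y\,\frac{M_{ij}(\mathbf q)}{\psi_i(x)\psi_j(y)}=\Delta_x\Delta_y\,(m_{xy}+s\,m_{yy}+s'm_{xx}+p\,m_{yx})=U+U'p .
\]
The quadratic equation for $p$ yields the factorization
\[
P=(U+U'p)\,\big[\tau\tau'U-(\Theta+\tau\tau'p)U'\big].
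\]
If the resolvents of $H_{\Lambda'}$ at $E$ and $E'$ have norms at most $N^C$, all the coefficients are bounded by powers of $N$. In that case
\begin{equation}
|P|\le N^{C'}|M_{ij}(\mathbf q)|.\label{eq:PM}
\end{equation}

\emph{$P$ is rarely small.} Take a shortest lattice path from $x$ to $y$. Let $Z$ consist of its interior sites and of the other sites of $\Lambda'$ adjacent to the path, so that $|Z|=O(\ln N)$. We condition on $V_{\rm al}$ and on $\xi$ outside $Z$, and define
\[
Q(E)=\frac{\det(H_{\Lambda'}-E)}{\det(H_{\Lambda'\setminus Z}-E)}.
\]
This is the determinant of a Schur complement of size $|Z|$. It is affine in each $V(z)$, $z\in Z$, with leading term $\prod_{z\in Z}V(z)$. By Cramer's rule, each of $\Delta_\alpha,\tau,\tau',m_{\alpha\alpha'}$, multiplied by $Q(E)Q(E')$, is a polynomial of degree at most $2$ in each of these variables. Since $P$ has degree $8$ in these quantities, $\Pi=P\,[Q(E)Q(E')]^8$ is a polynomial of degree at most $16$ in each variable.

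We find the lexicographically leading coefficient of $\Pi$ by sending the variables to infinity one after the other, starting with the sites off the path. These first limits isolate the path as a one-dimensional chain. Next let all the interior potentials of the chain become large, and write $\tau_0$ for the product of their inverses. Then $\tau\sim\tau'\sim\tau_0$ and $\Delta_x,\Delta_y\to\Delta=E'-E$. Moreover $m_{\alpha\alpha}\to e^{-i\mathbf q\cdot\alpha}$. The sums $m_{xy}$ and $m_{yx}$ are $o(\tau_0)$, since the term of an interior site $z$ has modulus asymptotic to $\tau_0/V(z)$. It follows that
\[
U\sim-U'\sim\Delta\,\tau_0\,(e^{-i\mathbf q\cdot y}-e^{-i\mathbf q\cdot x}),\qquad P\sim\Delta^4\tau_0^2\,(e^{-i\mathbf q\cdot y}-e^{-i\mathbf q\cdot x})^2 .
\]
The leading coefficient of $\Pi$ thus has modulus $4\Delta^4\ge\omega^4/4$.

A polynomial in one variable is its leading coefficient times at most $16$ factors $V(z)-\text{root}$. For $\sigma<1$, all these factors exceed $\sigma$ in modulus, except with probability $32\sigma/v$. We apply this to the first variable, then to the leading coefficient as a polynomial in the second variable, and so on. This gives $|\Pi|\ge(\omega^4/4)\,\sigma^{16|Z|}$, except with probability $32|Z|\sigma/v$. We take for $\sigma$ a large inverse power of $N$.

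By (i), the resolvents of $H_{\Lambda'}$ and $H_{\Lambda'\setminus Z}$ at $E$ and $E'$ have norms at most $N^C$ w.h.p. The Schur complements then have norms at most $N^{O(1)}$, so that $|Q|\le N^{O(|Z|)}$. Hence, w.h.p. and uniformly in the fixed energies $E,E'$, these resolvent bounds hold and
\begin{equation}
|P|\ge\exp(-C\ln^2N).\label{eq:P}
\end{equation}

\emph{From fixed energies to eigenvalues.} Let $\mathcal B\subset J_1\times J_2$ be the set of pairs $(E,E')$ at which Eq.~\eqref{eq:P} or the resolvent bounds fail. It does not depend on $V(x)$ or $V(y)$, and its expected area can be made smaller than any inverse power of $N$. As in Ref.~\cite{Klopp}, we change variables from $(V(x),V(y))$ to $(E_i,E_j)$. By first-order perturbation theory, the Jacobian is
\[
\mathcal J_{ij}=\psi_i(x)^2\psi_j(y)^2-\psi_i(y)^2\psi_j(x)^2 .
\]
For almost every $(E,E')$, the preimages with nonzero Jacobian are isolated solutions of
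\[
(V(x)-a_x)(V(y)-a_y)=\tau^2,\qquad(V(x)-a_x')(V(y)-a_y')=\tau'^2 .
\]
The difference of these equations has degree at most one, so there are at most two such solutions. The area formula gives
\[
\mathbb E\sum_{i\ne j}|\mathcal J_{ij}|\,\mathbf 1_{\mathcal B}(E_i,E_j)\le\frac2{v^2}\,\mathbb E|\mathcal B| .
\]
A pair centered at $x,y$ and satisfying Eq.~\eqref{eq:pair} has $\mathcal J_{ij}\ge1/(2N^2)$. By Markov's inequality and a union bound over $x,y$, w.h.p. no such pair has its energies in $\mathcal B$. Equations~\eqref{eq:PM} and~\eqref{eq:P} then give $|M_{ij}(\mathbf q)|\ge\exp(-C\ln^2N)$ for all the links of the chain.

\emph{Conductance.} The function $M_{ij}$ is $L$-Lipschitz in $\mathbf q$. It therefore keeps half of its modulus on a cap of angular radius $|M_{ij}(\mathbf q)|/(CL)$, and $\langle|M_{ij}|^2\rangle\ge|M_{ij}(\mathbf q)|^4/(CL^2)$. The energy differences along the chain lie between $\omega/2$ and $3\omega/2$, so $\kappa$ and the Fermi factors are bounded below by constants. Every link and both contacts of the chain thus have conductance at least $\exp(-C\ln^2N)$. Removing the other links can only lower $\mathcal G$, and at most $N+1$ conductances remain in series. This proves Eq.~\eqref{eq:lower}.

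\section{Supplemental Material: Operation Count}

We count arithmetic operations, comparisons and elementary functions of real numbers as single operations. The small dense eigenvalue and singular-value problems are solved to the accuracy $\delta/4$ allowed above, at a cost polynomial in their size and in $\ln(1/\eta)$.

\emph{One run.} There are $O(1+N/R^d)$ patches of $O(R^d)$ sites. Pinning, the partial landscapes and step 2 cost a polynomial in $R$ and $k$ per patch. Step 3 is a sort. The definition of $K$ gives $K=O(\ln N)$ and $\chi(\bar E)\ge N^{-C}$. Each diagonal entry of $\chi(H)$ takes $K$ matrix-vector products on $O(K^d)$ sites.

Each patch yields $O(R^d)$ states and overlaps a bounded number of patches, so the network has $O(NR^d)$ links. With $\varrho=\tilde\psi_i\tilde\psi_j$, each rate is a local double sum:
\[
\big\langle|\tilde M_{ij}|^2\big\rangle=\sum_{x,y}\varrho(x)\varrho(y)\,\frac{\sin(|\mathbf q|\,|x-y|)}{|\mathbf q|\,|x-y|}.
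\]

Kirchhoff's matrix $\mathcal A$ is symmetric and diagonally dominant, with $\|\mathcal A\|\le2n\nu$. Such a system, with $m$ nonzero entries, can be solved to relative error $\eta/2$ in the energy norm in an expected $O(m\ln^{O(1)}\!m\,\ln(1/\eta))$ operations~\cite{ST}. The exact solution has entries in $[0,1]$, so the absolute residuals then sum to at most $n\|\mathcal A\|\eta/2\le n^2\nu\eta$. One run therefore costs $N[\ln(N/\eta)]^{O(1)}$ operations. If the test is passed, it gives $\mathcal G$ within $4n^2\nu\eta$.

\emph{Number of runs.} Choose the constants so that Eqs.~\eqref{eq:decay}, \eqref{eq:gap} and~\eqref{eq:lower} hold together with probability at least $1-N^{-\beta}$. This event does not depend on $\varepsilon$. On it, conditions (a) and (c) hold whenever $\eta\le N^{-C}$. So does (b): some patch contains all sites within distance $R$ of the center of a given state, so $\vartheta\le N^{C}e^{-bR}$ with $R\ge\ln^2\eta$. The test is then passed.

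Since $\nu\le CL$, Theorem~1 and Eq.~\eqref{eq:lower} show that the error bars certify a relative error $\varepsilon$ on Eq.~\eqref{eq:mu} as soon as
\[
\eta\le\varepsilon\exp(-C\ln^2N).
\]
We stop at the first run that gives this certificate. Each run doubles $\ln(1/\eta)$, so the last one has $\ln(1/\eta)=O(\ln^2N+\ln(1/\varepsilon))$. Summing the costs of the runs gives Eq.~\eqref{eq:cost} and proves Theorem~2.

\end{document}
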